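\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\CC{\mathbb C}
\def\p{\partial}
\def\a{\alpha}
\def\z{\zeta}
\def\eps{\epsilon}
\def\gL{\Lambda}
\def\t{\mathbf t}
\def\s{\mathbf s}
\def\lan{\langle}
\def\ran{\rangle}

\title[Explicit reconstruction for arbitrary targets]
{Explicit reconstruction \\ in permutation-equivariant quantum K-theory \\ of arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Givental's explicit reconstruction theorem recovers the range $\L$ of the permutation-equivariant K-theoretic J-function of $X$ from one point, provided that line bundles generate $K^0(X)$. We remove this hypothesis: for every compact K\"ahler $X$, a closed formula produces all of $\L$ from one generic point defined over the ring of symmetric functions. We determine exactly which points the formula works for. If denominators are allowed, such points exist over the Novikov ring itself if and only if the big quantum cohomology is generically generated by $b_2(X)$ elements, as it is in the semisimple case. Two counterexamples show that one point over the Novikov ring does not suffice in general.
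\end{abstract}

\maketitle

\section*{Adelic characterization}

Let $X$ be a connected compact K\"ahler manifold of positive dimension, and $\L$ the range of its permutation-equivariant J-function
\[ \J(\t)=1-q+\t(q)+\sum_{\a,n,d}\phi_\a Q^d\Big\lan \frac{\phi^\a}{1-qL};\t(L),\dots,\t(L)\Big\ran^{S_n}_{0,1+n,d}. \]
Givental \cite[Theorem 2]{VIII} turns one point of $\L$ into an explicit family of points, which fills $\L$ when line bundles generate $K^0(X)$. Theorem 1 below gives such a reconstruction for every $X$. Theorem 2 and its corollaries determine how far the original formula reaches with its original input. We first fix notation and put the known description of $\L$ into a convenient form.

We use complex coefficients and identify $H:=K^0(X)\otimes\CC$ with $H^{even}(X;\CC)$ by the Chern character. Let $p_1,\dots,p_K$ be integer classes which form a basis of $H^2(X;\CC)$ and are non-negative on holomorphic curves. Put $P_i=e^{-p_i}$, and let $Q_i$ be the corresponding Novikov variables.

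A {\em ground ring} is an algebra $\gL=\CC\oplus\gL_+$ with $\CC$-linear Adams operations, complete in a multiplicative filtration by ideals $\gL_+=F^1\supset F^2\supset\cdots$ such that $\Psi^kF^n\subset F^{kn}$. It contains $Q_i\in\gL_+$ with $\Psi^kQ_i=Q_i^k$. Tensor products are completed, and the words ``rational function'', ``Laurent polynomial'' and ``Laurent series'' refer to the reductions modulo each $F^n$. Our initial point will be defined over one of the rings
\[ \gL_0=\CC[[Q]]\ \subset\ \gL_1=\CC[[Q,N_1,N_2,\dots]],\qquad \Psi^mN_k=N_{mk},\quad N_k\in F^k. \]
The second one is the ring of symmetric functions over $\gL_0$, with power sums $N_k$. As a $\lambda$-algebra it has the single extra generator $N_1$.

Let $\K$ be the space of rational functions of $q$ with values in $H\otimes\gL$, and $\O\subset\CC(q)$ the ring of functions regular at all roots of unity. As in \cite{GY}, we write $\K=\K_+\oplus\K_-$, where $\K_+=H\otimes\O\otimes\gL$, and $\K_-$ consists of the functions which vanish at $\infty$ and have poles only at roots of unity. The inputs $\t$ are Laurent polynomials with coefficients in $H\otimes\gL_+$, and $[\J(\t)]_+=1-q+\t$.

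In \cite{X}, the cycles of each length $r$ in a permutation carry their own input $\t_r$. The value of $\J$ is then a sequence $(f_1,f_2,\dots)$ with $[f_r]_+=1-q+\t_r$. We denote the range by $\L^\infty$. Its constant sequences form $\L$, while the inputs with $\t_2=\t_3=\cdots$ give the ordinary and mixed theories of \cite{VII}. We will reconstruct all of $\L^\infty$.

Let $\star_\tau$ be the big quantum product in cohomology, and $M_\tau(z)=1+O(1/z)$ its fundamental solution (the inverse S-matrix):
\begin{equation}\label{qde}
-z\p_vM=M\,(v\star_\tau),\qquad (p_i-zQ_i\p_{Q_i})M=M\,(p_i\star_\tau).
\end{equation}
It satisfies $M|_{Q=0}=e^{-\tau/z}$ and $M1=1-\tau/z+O(z^{-2})$. The tangent spaces of the cohomological cone are spanned by the columns of $M_\tau$ over power series in $z$, and $z$ times these spaces sweep the cone \cite{GiF}. The cone of fake K-theory, with $q=e^z$, is obtained from it by multiplication by a characteristic class $\Delta(z)$ of $T_X$ \cite{Co,GiTo}. By the Euler--Maclaurin formula defining $\Delta$, it is the product of an invertible element of $H[[z]]$ and $e^{\tau_*/z}$, where $\tau_*\in H^{\geq4}$. The tangent spaces of the fake cone near $1-q$ are therefore spanned by the columns of
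\[ V(\tau):=\Delta\,M_{\tau_*+\tau},\qquad \tau\in H\otimes\gL_+ . \]
The shift by $\tau_*$ makes sense because, for dimensional reasons, each $Q^d$-coefficient of $M$ and of $\star$ is polynomial along $H^{\geq4}$. A tangent space determines $M_{\tau_*+\tau}=1+O(1/z)$, and hence $\tau$. We abbreviate $\star_{\tau_*+\tau}$ to $\star$.

Near a primitive $m$th root of unity $\z$, put $q=\z e^z$ and
\[ V_\z(\tau):=\nabla_\z(z)\cdot(\Psi^mV(\tau))(m^2z). \]
Here $\Psi^m$ acts on $\gL$, acts on $\operatorname{End}H$ by conjugation, and fixes $z$. We have $\nabla_1=1$, and the other $\nabla_\z$ are the multiplication operators of \cite{VIII,X}. (There our $\z$ is called $1/\z$, and the local variable is $e^{mz}$.) The poles in the exponent defining $\nabla_\z$ cancel, so $\nabla_\z$ is an invertible element of $H[[z]]$. It depends only on the Chern classes of $X$, and we need nothing else about it. For $\tau_m\in H\otimes\gL_+$ define
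\[ T(\tau_1,\tau_2,\dots):=\{h\in\K:\ V_\z(\tau_m)^{-1}h \text{ is regular at } z=0 \text{ for all }\z\}, \]
where $m$ is the order of $\z$. This is a module over $\O\otimes\gL$. Write $T(\tau)$ for $T(\tau,\tau,\dots)$. The adelic characterization (\cite{VII}, \cite[Theorem 1]{X}) reads as follows.

\medskip

{\em A sequence $f_r\in\K$ with $f_r\equiv1-q \bmod\gL_+$ lies in $\L^\infty$ if and only if

(i) there exist $\tau_r\in H\otimes\gL_+$ such that $f_r\in(1-q)\,T(\tau_r,\tau_{2r},\tau_{3r},\dots)$ for all $r$;

(ii) all $[f_r]_+$ are Laurent polynomials, i.e. the $f_r$ have poles only at $0$, $\infty$ and roots of unity.}

\medskip

In particular, a point of $\L$ lies in $(1-q)T(\tau)$ for a unique $\tau$, which we call its {\em position}.

\medskip

{\tt Lemma 1.} {\em For each $\tau$ there is a matrix $G\equiv1\bmod\gL_+$, rational in $q$ with poles only at roots of unity, such that all $V_\z(\tau)^{-1}G$ are invertible power series. Consequently $T(\tau)=G\K_+$, and $h\mapsto[h]_+$ is a bijection $T(\tau)\to\K_+$.}

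\medskip

{\tt Proof.} Modulo $F^m$, the matrix $V_\z$ is multiplication by an invertible element of $H[[z]]$. Dividing on the right by this element, we may assume that $V_\z\equiv1\bmod F^m$. Start with $G=1$. Suppose that all $V_\z^{-1}G$ are regular modulo $F^n$. Modulo $F^{n+1}$ only finitely many of them have a pole. Subtracting the corresponding partial fractions from $G$ makes all of them regular modulo $F^{n+1}$. In the limit they are regular, and they are invertible because they equal $1$ modulo $\gL_+$. The remaining claims follow. \qed

\section*{Difference operators and symmetric functions}

Consider the $\lambda$-algebra
\[ \A=\CC[x_1^{\pm1},\dots,x_K^{\pm1},u_1,u_2,\dots],\qquad \Psi^mx_i=x_i^m,\quad\Psi^mu_k=u_{mk}. \]
In this section $\gL=B[[Q,N_1,N_2,\dots]]$, where $B$ is a filtered $\lambda$-algebra as above whose elements are treated as constants. We let $\A$ act on $\K$ by the commuting $B$-linear operators
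\[ x_i\mapsto P_i\,q^{Q_i\p_{Q_i}},\qquad u_k\mapsto k(1-q^k)\,\p_{N_k}. \]
For $\tau\in H\otimes\gL_+$ put $\pi_i=p_i+Q_i\p_{Q_i}\tau$. Define the {\em symbol} $\sigma_\tau:B\otimes\A\to(H\otimes\gL,\star)$ as the homomorphism of $B$-algebras with
\[ \sigma_\tau(x_i)=\exp_\star(-\pi_i),\qquad \sigma_\tau(u_k)=k^2\,\p_{N_k}\tau. \]

\medskip

{\tt Proposition 1.} {\em Let $a\in B\otimes\A$, let $\z$ have order $m$, and put $V_\z=V_\z(\tau)$. The operator $V_\z^{-1}aV_\z$ preserves power series in $z$, and on such series
\[ V_\z^{-1}\,\Psi^m(a)\,V_\z\equiv\Psi^m\big(\sigma_\tau(a)\star\big)\mod z. \]
In particular, $T(\tau)$ is an $\A$-module.}

\medskip

{\tt Proof.} Both claims are compatible with $B$-linear combinations and products, so it suffices to treat $x_i^{\pm1}$ and $u_k$. The factors $\nabla_\z$ and $\Psi^m\Delta$ commute with $\A$. We have
\[ \Psi^m(p_i)=mp_i,\qquad Q_i\p_{Q_i}\Psi^m=m\Psi^mQ_i\p_{Q_i},\qquad \p_{N_{ml}}\Psi^m=\Psi^m\p_{N_l}. \]
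Thus (\ref{qde}) and the chain rule give the operator identities
\begin{align*}
V_\z^{-1}(zQ_i\p_{Q_i}-p_i)V_\z&=zQ_i\p_{Q_i}-\Psi^m(\pi_i\star)/m,\\
V_\z^{-1}\,\p_{N_{ml}}\,V_\z&=\p_{N_{ml}}-\Psi^m(\p_{N_l}\tau\,\star)/(m^2z).
\end{align*}

Near $\z$ we have $x_i=\z^{Q_i\p_{Q_i}}e^{zQ_i\p_{Q_i}-p_i}$. The first factor commutes with $V_\z$, which is a series in the $Q_j^m$. By the first identity, the conjugates of $x_i^{\pm1}$ preserve power series, and those of $x_i^{\pm m}$ equal $\Psi^m(e^{\mp\pi_i\star})$ modulo $z$.

If $m\nmid k$, then $V_\z$ does not involve $N_k$ and commutes with $u_k$. If $k=ml$, then $k(1-q^k)=-m^2l^2z+O(z^2)$. By the second identity, the conjugate of $u_k$ preserves power series and equals $\Psi^m(l^2\p_{N_l}\tau\,\star)$ modulo $z$. \qed

\medskip

{\tt Proposition 2.} {\em Let $\eps_1,\eps_2,\ldots\in B_+\otimes\A$, and put
\[ D_r=\sum_{k>0}\frac{\Psi^k(\eps_{kr})}{k(1-q^k)}. \]
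For every $\tau$ there exist $\tau_1,\tau_2,\ldots\in H\otimes\gL_+$ such that, for all $r$,}
\[ e^{D_r}\,T(\tau)\subset T(\tau_r,\tau_{2r},\dots). \]

{\tt Proof.} Put $\eta_r=\sum_{l>0}\Psi^l(\eps_{lr})/l^2$, and consider the equations
\[ \frac{d\tau_r}{ds}=\sigma_{\tau_r}(\eta_r),\qquad\tau_r(0)=\tau, \]
where the time $s$ is a scalar. Since $\eta_r$ has coefficients in $B_+$, the right side modulo $F^{n+1}B$ depends only on $\tau_r$ modulo $F^nB$. Iterated integration therefore gives a solution, polynomial in $s$ modulo each $F^nB$.

Let $h\in T(\tau)$, let $\z$ have order $m$, and put $V_\z=V_\z(\tau_{rm}(s))$. The series $w(s)=V_\z^{-1}e^{sD_r}h$ is regular at $z=0$ when $s=0$. By (\ref{qde}), it satisfies $dw/ds=Cw$, where
\[ C=V_\z^{-1}D_rV_\z+\frac{\Psi^m\big(\sigma_{\tau_{rm}}(\eta_{rm})\star\big)}{m^2z}. \]
Apply Proposition 1 to the terms of $D_r$. Those with $m\nmid k$ contribute no pole. For $k=ml$, the polar part of $1/k(1-q^k)$ is $-1/(m^2l^2z)$, and $\Psi^k\eps_{kr}=\Psi^m(\Psi^l\eps_{lrm})$. Together these terms contribute the pole $-\Psi^m(\sigma_{\tau_{rm}}(\eta_{rm})\star)/(m^2z)$, which cancels the second summand of $C$.

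Thus $C$ preserves power series. It also raises the filtration of $B$, so iterating $w=w(0)+\int_0^sCw$ shows that $w(s)$ is a power series in $z$. Take $\tau_r=\tau_r(1)$. \qed

\medskip

From now on, $I$ is a point of $\L$ over $\gL_1$, and $\tau$ is its position. Expand
\[ I=\sum_{d,\mu}I_{d,\mu}(q)\,Q^d\prod_{k>0}\frac1{\mu_k!}\left(\frac{N_k}{k(1-q^k)}\right)^{\mu_k}. \]
For $a\in\A$ put $I[a]=(aI)|_{N=0}$. On monomials this reads
\begin{equation}\label{pair}
I[x^bu^\mu]=\sum_dI_{d,\mu}(q)\,Q^d\,P^bq^{b\cdot d}.
\end{equation}
Given any ground ring $\gL$, we extend this rule linearly over $\gL$-valued rational functions of $q$.

By Proposition 1, $I[a]/(1-q)$ lies in $T(\tau|_{N=0})$. Modulo $Q$ it is therefore a Laurent polynomial, and by the case $\z=1$ of that proposition its value at $q=1$ is $\sigma_\tau(a)|_{Q=N=0}$. This value is $P_i$ for $a=x_i$. For $a=u_k$ we denote it by
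\[ \kappa_k:=\frac{I[u_k]}{1-q}\Big|_{Q=0,\ q=1}\in H. \]

\section*{Examples}

{\tt Example 1: generic points.} Modulo $Q$, the cone $\L$ is the cone of the point target over $H\otimes\gL$. By \cite{III} (see also \cite[Example 1]{VIII}),
\begin{equation}\label{d0}
I\equiv(1-q)\,e^{\textstyle\sum_{r>0}\Psi^r(t)/r(1-q^r)}\,c(q)\mod Q,
\end{equation}
where $t$ is independent of $q$, $c$ is a Laurent polynomial, and $t=0$, $c=1$ at $N=0$. If the input $\t$ of $I$ is independent of $q$, then $t\equiv\t$ and $c=1$. In general, $t$ and $\t(1)|_{Q=0}$ have the same linear part $\sum_jt_jN_j$. Differentiating (\ref{d0}), we find
\[ \kappa_k=\sum_{jr=k}j^2\,\Psi^r(t_j). \]
This system is triangular. So, with $n=\dim H$, the classes $\kappa_1,\dots,\kappa_n$ form a basis of $H$ for all $(t_1,\dots,t_n)$ outside a hypersurface in $H^n$.

\medskip

{\tt Example 2: one bundle.} Let $I=\J(N_1E)$, where $E$ is a vector bundle on $X$. For $d\neq0$, the coefficient $I_{d,\mu}$ is $\prod_k(1-q^k)^{\mu_k}$ times the one-point descendant with the additional insertions $E,\dots,E$, evaluated as the supertrace of a permutation having $\mu_k$ cycles of length $k$. By (\ref{d0}),
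\[ I[x^bu^\mu]\equiv(1-q)\,P^b\prod_k\Psi^k(E)^{\mu_k}\mod Q. \]
Thus, if $E$ and line bundles generate $H$ as a $\lambda$-algebra, the functions $I[a]/(1-q)$ modulo $Q$ span $H[q^{\pm1}]$ over $\CC[q^{\pm1}]$.

\medskip

{\tt Example 3: any target.} Let $E_1,\dots,E_e$ and line bundles generate $H$ as a $\lambda$-algebra. Choose distinct primes $\ell_1,\dots,\ell_e$ and put
\[ I=\J(N_{\ell_1}E_1+\cdots+N_{\ell_e}E_e). \]
We claim that the $I[a]/(1-q)$ modulo $Q$ again span $H[q^{\pm1}]$.

The exponent in (\ref{d0}) is linear in the $N_k$. Hence $u_k$ multiplies $I$ modulo $Q$ by some $\psi_k\in H[q^{\pm1}]$, and the span is the subalgebra generated by the $\psi_k$ and $P_i^{\pm1}$. For $k=\ell_j^{n+1}$ we have
\[ \psi_k=\ell_j\,\Phi_k(q)\,\Psi^{\ell_j^n}(E_j), \]
where $\Phi_k$ is the cyclotomic polynomial. For fixed $j$ and $q\in\CC^\times$, at most one of these $\Phi_k(q)$ vanishes. By Vandermonde's determinant, the remaining $\psi_k(q)$ span all homogeneous components of $\operatorname{ch}E_j$. The subalgebra thus maps onto $H$ at every $q\in\CC^\times$, which proves the claim.

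\section*{Reconstruction theorems}

Let $\gL$ be any ground ring, and $\{a_\a\}$ a finite set of monomials in $\A$. Given parameters $\eps_{\a,r}\in\gL_+$ and $c_{\a,r}(q)\in\O\otimes\gL_+$, use (\ref{pair}) to define
\begin{equation}\label{main}
f_r=I\left[\exp\Big(\sum_{k>0}\sum_\a\frac{\Psi^k(\eps_{\a,kr})\,\Psi^k(a_\a)}{k(1-q^k)}\Big)\Big(1+\sum_\a c_{\a,r}(q)\,a_\a\Big)\right].
\end{equation}
To work with $\L$ rather than $\L^\infty$, take the parameters independent of $r$. If, in addition, $I$ is independent of $N$, then (\ref{main}) becomes the formula of \cite[Theorem 2]{VIII}.

\medskip

{\tt Theorem 1} (explicit reconstruction). {\em Let $X$ be arbitrary, and let $I$ be a point of $\L$ over $\gL_1$.

(a) The sequence (\ref{main}) lies in $\L^\infty$ whenever its poles are confined to $0$, $\infty$ and roots of unity. In particular, it does so if the $c_{\a,r}$ are Laurent polynomials.

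(b) Formula (\ref{main}), with a suitable set $\{a_\a\}$, yields every point of $\L$ over every ground ring if and only if the classes $P_i$ and $\kappa_k$ generate the algebra $H$. In this case it also yields every point of $\L^\infty$.

(c) For every $X$, this condition holds for the generic points of Example 1. For the point of Example 3, Laurent polynomials $c_{\a,r}$ suffice, and with such parameters the range of (\ref{main}) is exactly $\L^\infty$.}

\medskip

The proofs of Theorems 1 and 2 share a lemma. Restrict the product $\star$ and the symbol to $N=0$, obtaining $\sigma:\A\to(H\otimes\gL_0,\star)$. Call $I$ {\em cyclic} if $\sigma(\A)$ spans this algebra over the field of fractions of $\gL_0$. Put $R=\O[[Q]]$, a Noetherian domain. By Lemma 1, $T:=T(\tau|_{N=0})$ is a free $R$-module. Let $T'\subset T$ be the submodule spanned by all $I[a]/(1-q)$. We fix a finite set $\{a_\a\}$ such that the functions $g_\a:=I[a_\a]/(1-q)$ generate $T'$.

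\medskip

{\tt Lemma 2.} {\em If $P_i$ and $\kappa_k$ generate $H$, then $T'=T$. If $I$ is cyclic, then $\delta_0T\subset T'$ for some non-zero $\delta_0\in\gL_0$.}

\medskip

{\tt Proof.} Let $\mathfrak a\subset R$ be the annihilator of $T/T'$. In either case choose monomials $b_1,\dots,b_n\in\A$, $n=\dim H$, such that the determinant $\Theta\in\gL_0$ of the vectors $\sigma(b_j)$ in a basis $\{\phi_\beta\}$ of $H$ is non-zero. In the first case choose them so that $\Theta$ is invertible.

{\em Step 1: roots of unity.} Let $\z$ have order $m$. By Cramer's rule, $\mathfrak a$ contains the determinant of the vectors $I[\Psi^mb_j]/(1-q)$ in the basis $G$ of $T$. Up to a unit of $\gL_0$, its value at $q=\z$ can be computed in the basis $V_\z$. By Proposition 1, the vectors then become $\Psi^m(\sigma(b_j)\star)\,w$, where $w$ is the value of $V_\z^{-1}I[1]/(1-q)$ at $z=0$.

Modulo $Q$, the class $w$ is invertible in $H$, and $\Psi^m(\phi_\beta\star)\,w\equiv\Psi^m(\phi_\beta)\,w$. So the vectors $\Psi^m(\phi_\beta\star)\,w$ form a basis of $H\otimes\gL_0$, and our determinant at $q=\z$ is $\Psi^m(\Theta)$ times a unit. Hence
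\begin{equation}\label{local}
\Psi^m(\Theta)\in\mathfrak a+(q-\z)R.
\end{equation}
In particular, $\mathfrak a\neq0$. The maximal ideals of $R$ are $(q-\z,Q_1,\dots,Q_K)$. So if $\Theta$ is invertible, then $\mathfrak a=R$, which is the first claim.

{\em Step 2: shifts.} Write $\theta_i=q^{Q_i\p_{Q_i}}$. The operator $x_i$ is a $\theta_i$-semilinear automorphism of both $T$ and $T'$, so $\theta_i$ preserves $\mathfrak a$. It also preserves the ideal
\[ \mathfrak b=\{\rho\in R:\ \gamma(q)\rho\in\mathfrak a\text{ for some non-zero }\gamma\in\CC[q]\}. \]
Like every ideal of the complete Noetherian ring $R$, this ideal is $Q$-adically closed. Take a non-zero $\rho\in\mathfrak b$, let $Q_i^e$ be the lowest power of $Q_i$ occurring in it, and apply
\[ \prod_{j=1}^\nu\frac{q^{-e}\theta_i-q^j}{1-q^j}. \]
This operator multiplies $Q_i^{e+l}$ by $1$ if $l=0$, and by $0$ if $1\leq l\leq\nu$. If $l>\nu$, it multiplies it by a signed power of $q$ times the $q$-binomial coefficient $\binom{l-1}{\nu}_q$. The result lies in $R$, and hence in $\mathfrak b$. Letting $\nu\to\infty$, we see that the $Q_i^e$-part of $\rho$ lies in $\mathfrak b$. Doing this for each $i$ in turn, we find a monomial $Q^d$ in $\mathfrak b$. Since polynomials non-vanishing at all roots of unity are units of $R$, we obtain
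\[ Q^d(q-\z_1)\cdots(q-\z_l)\in\mathfrak a \]
for some roots of unity $\z_j$, of orders $m_j$.

By (\ref{local}), if $(q-\z)\rho\in\mathfrak a$, then $\Psi^m(\Theta)\rho\in\mathfrak a$. Replacing the linear factors one at a time gives $\delta_0:=Q^d\prod_j\Psi^{m_j}(\Theta)\in\mathfrak a$. \qed

\medskip

{\tt Proof of Theorem 1.} (a) Take $B=\gL$, and regard $I$ as a point over $B[[Q',N]]$, where $Q'$ is a new copy of the Novikov variables. Apply Proposition 2, with $\eps_r=\sum_\a\eps_{\a,r}a_\a$, to the elements $aI/(1-q)\in T(\tau)$. Then set $N=0$ and $Q'=Q$. This substitution commutes with the Adams operations, and hence with the formation of $V_\z$. We obtain $\tau_r\in H\otimes\gL_+$ such that
\[ I[e^{D_r}a]\in(1-q)\,T(\tau_r,\tau_{2r},\dots)\quad\text{for all }a\in\A. \]
The right side is an $\O\otimes\gL$-module, so it contains $f_r$. Also $f_r\equiv1-q\bmod\gL_+$. Thus (\ref{main}) always satisfies condition (i), and the assumption on poles is condition (ii).

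(b) Suppose that $P_i$ and $\kappa_k$ generate $H$. By Lemma 2, the reductions $\bar g_\a$ of the $g_\a$ modulo $Q$ span $H\otimes\O$ over $\O$. Change the parameters by increments $\eps'_{\a,r}\in F^n$ and $c'_{\a,r}\in\O\otimes F^n$, where $n\geq1$. Since $\Psi^kF^n\subset F^{n+1}$ for $k>1$, the function $f_r$ changes modulo $F^{n+1}$ by
\begin{equation}\label{lin}
\sum_\a\big(\eps'_{\a,r}+(1-q)\,c'_{\a,r}\big)\,\bar g_\a.
\end{equation}
As $\O=\CC\oplus(1-q)\O$, this can be any element of $H\otimes\O\otimes F^n/F^{n+1}$. Starting from zero parameters, we can therefore solve $[f_r]_+=1-q+\t_r$ by successive approximation, for any inputs $\t_r$ and for all $r$ at once. The solution satisfies (ii), so by (a) it is the point of $\L^\infty$ with these inputs. If $\t_r$ is independent of $r$, we make the same choices for all $r$.

Conversely, let $\phi\in H$ and $\gL=\gL_0[[s]]$ with $\Psi^ks=s^k$. Suppose that (\ref{main}) yields $\J(s\phi)$. Reducing modulo $(Q,s^2)$, we find that $s\phi$ has the form (\ref{lin}). At $q=1$ this puts $\phi$ in the span of the $\bar g_\a(1)$, which are monomials in $P_i^{\pm1}$ and $\kappa_k$.

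(c) The first claim follows from Example 1. In Example 3 we can choose $\{a_\a\}$ so that the $\bar g_\a$ span $H[q^{\pm1}]$ over $\CC[q^{\pm1}]$. The approximation in (b) then uses Laurent polynomials only. \qed

\medskip

The last argument applies to Example 2 as well. If one bundle $E$ and line bundles generate $H$ as a $\lambda$-algebra, then the point $\J(N_1E)$ reconstructs $\L^\infty$ with Laurent polynomial parameters.

The condition in Theorem 1(b) concerns the classical ring. It can be replaced by its quantum counterpart if we are allowed to divide by elements of $\gL_0$ afterwards. Adjoin to $\gL_0$ finitely many free $\lambda$-algebra generators $s_j$, and give $\Psi^ks_j$ {\em weight} $k$. Consider inputs $\t^0+\s$, where $\t^0$ is the input of $I|_{N=0}$, and
\[ \s_r=\sum_js_j\,v_{j,r}(q),\qquad v_{j,r}\in H[q^{\pm1}]. \]
Replacing $\s$ with $\delta\s$, where $0\neq\delta\in\gL_0$, multiplies the coefficient of each monomial $\prod\Psi^k(s_j)$ in $\J(\t^0+\s)$ by the non-zero factor $\prod\Psi^k(\delta)$, and so loses no information. Any value of $\J$ is obtained, to any order, by specializing the $s_j$ in a series $\J(\t^0+\s)$. The next theorem thus says that (\ref{main}) computes all of $\L^\infty$ from any cyclic point.

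\medskip

{\tt Theorem 2.} {\em The point $I$ is cyclic if and only if the following holds. For every $\s$ and $n$, there exist a non-zero $\delta\in\gL_0$ and parameters vanishing at $s=0$ for which (\ref{main}) equals $\J(\t^0+\delta\s)$ modulo terms of weight greater than $n$.}

\medskip

{\tt Proof.} Let $I$ be cyclic, and take $\delta_0$ from Lemma 2. The quotient by the terms of weight greater than $n$ is a ground ring. By Theorem 1(a), it suffices to solve $[f_r]_+=1-q+\t^0+\delta\s_r$ in this quotient. We use induction on $n$, starting from zero parameters for $n=0$.

The product of the series $\delta_0(\xi_1Q_1,\dots,\xi_KQ_K)$ over all $k$th roots of unity $\xi_i$ is a series in the $Q_i^k$, so it has the form $\Psi^k(\delta_k)$. Put $\delta'=\delta_1\cdots\delta_n$. Then $\delta_0$ divides $\Psi^k(\delta')$ for all $k\leq n$.

Given a solution up to weight $n-1$, apply to it the $\lambda$-algebra endomorphism $s_j\mapsto\delta's_j$. We get a solution up to weight $n-1$ with $\delta$ replaced by $\delta\delta'$, whose error in weight $n$ is divisible by $\delta_0$. By Lemmas 1 and 2, each coefficient of this error has the form $[h]_+$ with $h\in T'$. Increments of weight $n$ in the parameters change the weight $n$ part of $f_r$ by $\sum_\a(\eps'_{\a,r}+(1-q)c'_{\a,r})\,g_\a$. Since $R=\gL_0\oplus(1-q)R$, such increments remove the error.

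Conversely, take $n=1$ and $\s_r=s\phi_\beta$. Let $h_\beta\in T$ be defined by $[h_\beta]_+=\phi_\beta$. These elements form an $R$-basis of $T$, since they do so modulo $Q$. The coefficient of $s$ in (\ref{main}) lies in $T'$, so by Lemma 1 we have $\delta h_\beta\in T'$ for some $\delta\neq0$. Thus $T'$ spans $T/(1-q)T$ over the field of fractions of $\gL_0$. In the basis $V_1$ of this quotient, Proposition 1 identifies $I[a]/(1-q)$ with $\sigma(a)\star w$, for a fixed $w$. Hence $\sigma(\A)$ spans the algebra. \qed

\medskip

Now let $I$ be defined over $\gL_0$, so that (\ref{main}) is Givental's original formula. The elements $\pi_i$ and $\sigma(x_i)$ are convergent series in each other, and $\gL_0$-submodules of $H\otimes\gL_0$ are closed. So $I$ is cyclic exactly when $\pi_1,\dots,\pi_K$ generate the quantum algebra over the field of fractions.

\medskip

{\tt Corollary 1.} {\em Let $X$ be Fano, with the $p_i$ chosen so that $c_1(X)=\sum m_ip_i$ and all $m_i>0$. Suppose that $H^2(X)$ generates the small quantum cohomology algebra $(H\otimes\gL_0,\star_0)$ over the field of fractions of $\gL_0$. Then every point of $\L$ over $\gL_0$, including $\J(0)$, is cyclic.}

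\medskip

{\tt Proof.} Put $\deg Q_i=m_i$ and $\deg H^{2j}=j$. The $H^0$-component of $\tau$ does not affect $\star$ and changes the $\pi_i$ by scalars, so we may discard it. All remaining terms of $\tau_*+\tau$ have degree greater than $1$. By the dimension axiom, $\pi_i\star$ is then $p_i\star_0$ plus terms of higher degree. If some monomials in the $p_i$ have non-zero determinant in the small quantum algebra, it is the lowest-degree part of the determinant of the same monomials in the $\pi_i$. \qed

\medskip

For instance, this applies to the Grassmannians $Gr(k,n)$ with $n$ prime. The eigenvalues of $p\star_0$ are proportional to the sums of $k$ distinct $n$th roots of unity, and these sums are pairwise distinct.

\medskip

{\tt Corollary 2.} {\em Cyclic points over $\gL_0$ exist if and only if the big quantum cohomology algebra on $H$ is generated by $K=b_2(X)$ elements over the field of fractions of $\CC[[Q,\tau]]$. In particular, they exist if this algebra is generically semisimple.}

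\medskip

{\tt Proof.} The condition says that, for some choice of $\dim H$ monomials in $K$ vectors $v_i$ with respect to $\star_\tau$, their determinant $W(Q,\tau,v_1,\dots,v_K)$ is not identically zero. A cyclic point provides a non-zero value $W(Q,\tau_*+\tau,\pi_1,\dots,\pi_K)$.

Conversely, let $W\neq0$. For $\xi_0,\dots,\xi_K\in H$ put
\[ \tau=y_0+\cdots+y_K,\qquad y_0=\xi_0\,Q_1\cdots Q_K,\quad y_i=\xi_i\,Q_i\,Q_1\cdots Q_K. \]
Then $\pi_i=p_i+\tau+y_i$, so $(\tau,\pi_1-p_1,\dots,\pi_K-p_K)$ is an invertible linear function of $y$. Each $Q^d$-coefficient of $W$ is polynomial in $v$ and along $H^{\geq4}$, so the shifts by $p_i$ and $\tau_*$ keep $W$ non-zero. Hence $W(Q,\tau_*+\tau,\pi)$ is a non-zero series in $Q,y$, and therefore in $Q,\xi$. Its $Q$-coefficients are polynomials in $\xi$, so it is non-zero for generic $\xi$. By Lemma 1, $(1-q)G1$ is a point of $\L$ with this position $\tau$, and it is cyclic.

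Finally, a semisimple commutative algebra over a field of characteristic zero is generated by one element. \qed

\section*{Counterexamples}

The strongest conceivable form of \cite[Theorem 2]{VIII} would recover $\L$, for every $X$, from one point over $\gL_0$. We show that this fails, whatever formula is used.

By a {\em theory} we mean a potential $\F(Q,\tau)$ on $H$ which has the same degree-zero part as the genus-0 potential of $X$ and satisfies the WDVV, string, divisor and dimension axioms. It has a fundamental solution $M$ as in (\ref{qde}), and so defines a cone by conditions (i) and (ii).

\medskip

{\tt Lemma 3.} {\em If a theory has the same cone as $X$ over all ground rings, then it has the same quantum product.}

\medskip

{\tt Proof.} Take $f=\J(\sum s_\beta\phi_\beta)$ over $\gL_0[[s]]$, with $\Psi^ks_\beta=s_\beta^k$. Near $q=1$ write $f=(1-q)V(\tau)c$ with $c$ a power series. By (\ref{qde}), the derivatives $\p_{s_\beta}f$ lie in the span of the columns of $V(\tau)$. Modulo $\gL_+$ they equal $\phi_\beta$, so they generate this span, and their values at $q=1$ show that $\p_{s_\beta}\tau\equiv\phi_\beta$. The same applies to the second theory. Thus the two theories have the same span, and hence the same $M_{\tau_*+\tau}$ and $\tau$. Since $s\mapsto\tau$ is an invertible change of variables over $\gL_0$, their fundamental solutions coincide. \qed

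\medskip

{\tt Example 4: two quadrics.} Let $X\subset\CC P^6$ be a smooth intersection of two quadrics. The monodromy group preserves conditions (i) and (ii), and so fixes $\J(0)$. It acts on the primitive part $H_{prim}$ of $H^4$ as the Weyl group $D_7$, with no non-zero invariants. Thus $\J(0)$ has no component in $H_{prim}$.

Any $\gamma\in O(H_{prim})$, extended by the identity, is an automorphism of the $\lambda$-algebra $H$. It preserves the pairing, the line bundles, $T_X$ and the point $\J(0)$. However, Hu \cite[Theorem 1.1]{Hu} found an orthonormal basis of $H_{prim}$ with $\lan e_a,e_a,e_b,e_b\ran_{0,4,1}=1$ for all $a,b$, including $a=b$. For an orthogonally invariant symmetric form, the value at $a=b$ would be three times the value at $a\neq b$. So some $\gamma$ changes the quantum product, and $\gamma\L\neq\L$ by Lemma 3.

Hence {\em no rule which is natural with respect to the classical data recovers $\L$ from $\J(0)$.} On the other hand, the big quantum cohomology of this $X$ is generically semisimple \cite{Hu}. By Corollary 2, other points over $\gL_0$ do reconstruct $\L$.

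\medskip

For the following targets, no choice of the point over $\gL_0$ helps.

\medskip

{\tt Theorem 3.} {\em Let $X$ be a projective sixfold with $c_1=0$, $b_2=1$ and $b_4\geq3$. Every point of $\L$ over $\gL_0$ lies on the cone $\L'$ of some theory with $\L'\neq\L$.}

\medskip

An example is a smooth complete intersection of degrees $1,1,3$ in the orthogonal Grassmannian of isotropic planes in $\CC^8$. That Grassmannian has dimension $9$, index $5$, $b_2=1$ and $b_4=3$, and the Lefschetz theorem applies.

\medskip

{\tt Proof.} Denote by $tp$ and $v$ the components of a vector of $H$ in $H^2$ and $H^4$. Let $\tau(Q)$ be the position of the given point, and $t(Q)p$, $v(Q)$ the components of $\tau_*+\tau(Q)$. Since $c_1=0$, we have $p\star_0p\in H^4[[Q]]$. The substitution $Q\mapsto Qe^{t(Q)}$ is invertible, so the conditions
\[ \lambda(Q)\cdot(p\star_0p)=0,\qquad\lambda(Qe^{t(Q)})\cdot v(Q)=0 \]
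are two $\gL_0$-linear equations on a covector $\lambda\in(H^4)^*[[Q]]$. As $b_4\geq3$, they have a non-zero solution divisible by $Q$. Put
\[ \F'=\F+\omega^3,\qquad\omega=\lambda(Qe^t)\cdot v. \]
The string, divisor and dimension axioms hold for $\F'$ by inspection.

WDVV requires $(a\star b,c\star e)$ to be symmetric in its four arguments, which we may take homogeneous of positive degree. Assign {\em excess} $j-1$ to a class in $H^{2j}$, and to a coordinate on $H^{2j}$. By the dimension axiom, in each term of $(a\star b,c\star e)$ the excesses of the four classes and of the coordinates add up to $2$. If three of the classes equal $p$, the equation is a tautology. Otherwise the classes are $p,p$ and some $a,b\in H^4$, and no coordinates of positive excess occur. It remains to check
\[ (a\star b,\,p\star p)=(a\star p,\,b\star p) \]
at the points $tp$. There the term $\omega^3$ leaves the operator $p\star$ unchanged. It adds $6(\lambda\cdot a)(\lambda\cdot b)(\lambda\cdot(p\star p))$ to the left side, with $\lambda=\lambda(Qe^t)$, and this vanishes by the first condition on $\lambda$. So $\F'$ is a theory, and $\L'\neq\L$ by Lemma 3.

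By the second condition, $\omega$ vanishes along the curve $\tau_*+\tau(Q)$. Since $\p_t\omega=Q\p_Q\omega$, so does its derivative in the direction $\pi=p+Q\p_Q\tau$. The third differential of $\omega^3$ along the curve is $6(d\omega)^{\otimes3}$, so both theories have the same operator $\pi\star$ there. By (\ref{qde}), both fundamental solutions restricted to the curve satisfy
\[ \Big(p-zQ\frac{d}{dQ}\Big)M=M\,(\pi\star),\qquad M|_{Q=0}=e^{-\tau_*/z}. \]
This determines the $Q^d$-coefficients recursively, because $\operatorname{ad}p-dz$ is invertible for $d>0$. The two theories therefore have the same $V_\z(\tau)$ and the same $T(\tau)$, and the given point lies on $\L'$. \qed

\medskip

{\tt Remarks.} Reconstruction for targets generated by divisors is due to Kontsevich--Manin \cite{KM} in cohomology and to Lee--Pandharipande \cite{LP} in K-theory. The explicit versions \cite{I,CK,GiE,VIII} and \cite[Theorem 4]{X} also rely on generation hypotheses for the classical ring. Grassmannians and flag varieties were treated by non-abelian localization in \cite{GY,Y}, starting from a point for the associated abelian quotient.

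The plan of the proof of Theorem 1 is Givental's \cite{VIII}: check the adelic conditions, specialize the parameters, and apply the implicit function theorem. For the operators $x_i$ alone, Proposition 2 is essentially \cite[Theorem 1]{VIII} and \cite[Theorem 3]{X}, and the module property goes back to \cite{GiTo}. Differentiation in auxiliary parameters is a standard way of moving along the cohomological cone; see \cite{IK}. Heisenberg operators were brought into the permutation-equivariant theory by Milanov \cite{Mi}. The behavior of $x_i^m$ at roots of unity has a counterpart in the quantum Adams operations of Bai--Lee \cite{BL}.

Cyclicity is an analogue of the generation condition of Hertling--Manin \cite{HM}. For $I=\J(0)$ it is the hypothesis of Iritani--Milanov--Tonita \cite[Theorem 1.1]{IMT}, the closest predecessor of Theorem 2. They reconstruct the ordinary theory recursively from the matrices of the shift operators, and extract these matrices from $\J(0)$ when line bundles generate $K^0(X)$. Lemma 2 is what allows us to start from the point alone without that assumption. The contrast between continuous and finite symmetry used in Example 4 is discussed in \cite{Hu}.

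A point over $\gL_1$ carries more information than a point over $\gL_0$. Theorem 3 shows that some extra information is necessary for any method based only on the genus-0 axioms and the adelic characterization. The second theory in that theorem is formal, and we do not claim that it comes from a manifold. The criteria in Theorems 1 and 2 are exact for formula (\ref{main}). We have not determined which non-cyclic points fix $\L$ by other means.

\end{document}
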